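\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\CK}{\mathcal{K}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZp}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Gm}{\Gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\mxi}{\mathfrak{m}}
\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{theorem}{Theorem}
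\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of Gross-Hopkins duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Hopkins and Gross announced in~\cite{hogr} that the Brown-Comenetz dual
of the $K(n)$-local sphere has the Morava $E$-homology of a sphere,
twisted by the determinant. Devinatz~\cite{de} proved a version of this
for large primes, and Strickland~\cite{st} proved it in general. Dwyer,
Greenlees and Iyengar~\cite{dgi} recast Strickland's argument in terms of
Gorenstein ring spectra, and its central step, the Spanier-Whitehead
self-duality of $E$-theory, has been refined in~\cite{bghs,cl}. The
determinant enters through a formula for the canonical bundle of
Lubin-Tate space. Both~\cite{st} and~\cite{dgi} import that formula
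from~\cite{grho}, where it comes out of the theory of the crystalline
period map. This note proves the whole theorem, including that formula,
at every prime and height.

The theorem combines two dualities. Poincar\'e duality for the Morava
stabiliser group contributes a shift by $n^2$, and local duality for the
Lubin-Tate ring contributes a shift by $-n$ and a twist by the top
differential forms. We shorten the treatment of both. On the topological
side, we resolve the dualising spectrum itself by finite wedges of copies
of $E$ and read off its cohomology. There is then no need to compute the
Spanier-Whitehead dual of $E$, to dualise twice, or to prove first that
the dualising spectrum is dualisable. On the algebraic side, we show by
one matrix multiplication that the Wronskian of any $n$ consecutive
coefficients of the logarithm is a unit times a power of $p$. A limit of
these units is the required generator of the canonical bundle, so that
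universal extensions, crystals and the Kodaira-Spencer map are not
needed. The results that we quote are stated where they are used, and
none of them concerns Brown-Comenetz duality or the canonical bundle.

We now state the result. Fix a prime $p$ and a height $n\geq 1$, and put
$q=p^n$. Let $\CK$ be the $K(n)$-local category, and $\hS$ its unit.
Write $MS$ for the fibre of $L_nS\to L_{n-1}S$. The dualising spectrum
$\hI\in\CK$ is defined by
\[ [X,\hI]=\Hom(\pi_0(MS\wedge X),\Q/\Z). \]
Let $W$ be the ring of Witt vectors of $\Fq$, and let
$R=W\psb{u_1,\dots,u_{n-1}}$, with maximal ideal $\mxi$. Put $u_0=p$ and
$u_n=1$, and define $m_k\in R[1/p]$ by
\begin{equation}\label{eq-rec}
 m_0=1,\qquad p\,m_k=\sum_{j=1}^{\min(k,n)}m_{k-j}\,u_j^{p^{k-j}}
 \quad(k>0).
\end{equation}
Note that $p^km_k\in R$. The series $\sum_km_kx^{p^k}$ is the logarithm
of a $p$-typical formal group law $F$ over $R$
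(see~\cite[Appendix~2]{ra:ccs}). Its reduction $F_0$ modulo $\mxi$ is
defined over $\Fp$ and has $[p](x)=x^q$, and $F$ is the universal
deformation of $F_0$~\cite{luta}. Morava $E$-theory is the associated
Landweber exact ring spectrum, with $E_*=R[u^{\pm1}]$ and $|u|=2$. We
write $E^\vee_*X=\pi_*L_{K(n)}(E\wedge X)$, and $\Gm$ for the group of
automorphisms of the ring spectrum $E$. If $N$ is an $R$-module with
semilinear $\Gm$-action and $\chi\colon\Gm\to\Zp^\times$ is a character,
then $N[\chi]$ denotes $N$ with the action of each $\gm$ multiplied by
$\chi(\gm)$. The character $\det$ is recalled below.

\begin{theorem}[Hopkins-Gross]\label{thm-main}
 There is a $\Gm$-equivariant isomorphism of graded $E_*$-modules
 \[ E^\vee_t\hI\cong E_{t+n-n^2}[\det]. \]
\end{theorem}

We begin with the standard description of $\Gm$~\cite{luta,mo,deho}. By
Landweber exactness, an element $\gm\in\Gm$ amounts to an automorphism
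$\gm$ of $R$ together with an isomorphism $f_\gm\colon\gm_*F\to F$, and
then
\begin{equation}\label{eq-u}
 \gm(u)=f_\gm'(0)^{-1}u.
\end{equation}
By the theorem of Lubin and Tate, reduction modulo $\mxi$ identifies
$\Gm$ with $D^\times\rtimes C$, and this profinite group acts continuously
on each $E_t$. Here $C$ is generated by the Frobenius automorphism $\phi$
of $W$, which fixes $u$ and the $u_j$. The ring $D$ of endomorphisms of
$F_0$ over $\Fq$ is
\[ D=W\langle s\rangle/(s^n=p,\ sa=\phi(a)s\text{ for }a\in W), \]
where $s$ is the endomorphism $x^p$, and the Teichm\"uller lift of
$a\in\Fq$ is the endomorphism $ax$. An element $g\in D^\times$ acts
$W$-linearly on $R$, and $f_g$ reduces to $g$. The character $\det$ is
trivial on $C$, and on $D^\times$ it is the reduced norm. Thus $\det(g)$
is the determinant of left multiplication by $g$ on $\Q\ot D$, regarded
as a right vector space of dimension $n$ over $W[1/p]$.

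Put $\Lm=\Zp\psb{\Gm}$. For a continuous character
$\chi\colon\Gm\to\Zp^\times$, let $\Zp(\chi)$ be $\Zp$ with $\gm$ acting
on either side as $\chi(\gm)$.

\begin{lemma}\label{lem-lazard}
 The ring $\Lm$ is Noetherian. The left $\Lm$-module
 $\Ext^i_\Lm(\Zp(\chi),\Lm)$, computed in right modules, is isomorphic to
 $\Zp(\chi)$ if $i=n^2$, and is zero otherwise.
\end{lemma}
\begin{proof}
 We use the following theorem of Lazard (\cite[V.2.2.4 and V.2.5.8]{la};
 see also~\cite[Section~5]{sywe}). If $G$ is a compact $p$-adic Lie group
 of dimension $d$, then $\Zp\psb{G}$ is Noetherian, and
 $\Ext^*_{\Zp\psb{G}}(\Zp,\Zp\psb{G})$ is a copy of $\Zp$ in degree $d$,
 on which $G$ acts by the determinant of the adjoint representation or
 its inverse, according to convention. (It is usually stated for small
 open normal subgroups, and passes to $G$ by Shapiro's lemma and
 naturality under conjugation.)

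 The Lie algebra of $\Gm$ is $\Q\ot D$, of dimension $n^2$. The adjoint
 action is by inner automorphisms, as $\phi$ acts by conjugation by $s$.
 After extension of scalars $\Q\ot D$ is a matrix algebra, and inner
 automorphisms of a matrix algebra have determinant $1$. This settles the
 case $\chi=1$. The general case follows by applying the automorphism
 $\gm\mapsto\chi(\gm)\gm$ of $\Lm$.
\end{proof}

Next we describe the ring of operations $A_*=[E,E]_*$. The result goes
back to Morava~\cite{mo}, and is treated in~\cite{st,ho}; we include a
brief form of the usual argument.

\begin{lemma}\label{lem-ops}
 The ring $A_*$ is the completed twisted group ring
 $E_*\psb{\Gm}=\varprojlim(E_*/\mxi^k)[\Gm/U]$, where $U$ runs over the
 open normal subgroups that act trivially on $E_*/\mxi^k$.
\end{lemma}
\begin{proof}
 By Landweber exactness, $E_*E$ is even and flat over $E_*$, and $E_0E$
 is the universal ring with two maps $\alpha,\beta$ from $R$ and an
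 isomorphism $f\colon\beta_*F\to\alpha_*F$. We regard it as an
 $R$-algebra through $\alpha$. Invariance of height shows that
 $\alpha(\mxi)$ and $\beta(\mxi)$ generate the same ideal. Modulo this
 ideal $f$ is an automorphism of $F_0$, so it commutes with $x^q$, and
 its coefficients satisfy $z^q=z$. Hence every element of $E_0E/\mxi$
 satisfies $z^q=z$. This algebra is therefore the ring of locally
 constant functions on its space of $\Fq$-points, which is $\Gm$. Lifting
 idempotents gives maps $C(\Gm,R/\mxi^k)\to E_0E/\mxi^k$. These are maps
 of flat $R/\mxi^k$-modules that are bijective modulo $\mxi$, so they are
 isomorphisms.

 As $R$ is compact, it is the Pontryagin dual of an $R$-module, so
 $\Ext_R^{i}(N,R)=0$ for flat $N$ and $i>0$. The universal coefficient
 spectral sequence now shows that $A_*$ is even and that
 \[ A_0=\Hom_R(E_0E,R)
   =\varprojlim\nolimits_k\Hom_R(C(\Gm,R/\mxi^k),R/\mxi^k)=R\psb{\Gm}. \]
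 The operation $\gm$ gives an algebra map $E_0E\to R$, which is
 evaluation at $\gm$, as one sees on idempotents. Composition is
 continuous because it is dual to the coproduct of $E_*E$, and it is
 given on the dense subring $E_*[\Gm]$ by $\gm a=\gm(a)\gm$.
\end{proof}

In a twisted group ring the coefficients may be written on either side.
Thus $A_t=\Lm\hot_{\Zp}E_t$ as a left $\Lm$-module, and
$A_t=E_t\hot_{\Zp}\Lm$ as a right $\Lm$-module. Each $E_t$ is a product
of copies of $\Zp$, so we obtain the following.
\begin{itemize}
 \item[($*$)] The functors $(-)\ot_\Lm A_*$ and $A_*\ot_\Lm(-)$ are exact
  on finitely generated $\Lm$-modules. Each takes $\Zp(\chi)$ to a free
  $E_*$-module on the generator $1\ot1$.
\end{itemize}

We can now carry out the topological step. Describing spectra by the
right action of the endomorphisms of $E$ is an idea that appears
in~\cite{dgi}, and our convergence argument is the usual one for ghost
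maps~\cite{ch}.

\begin{proposition}\label{prop-top}
 Let $X$ lie in the thick subcategory of $\CK$ generated by $E$. Suppose
 that $[E,X]_*$ is freely generated over $E_*$ by a map $e\colon E\to X$,
 and that $e\circ\gm=\chi(\gm)^{-1}e$ for all $\gm\in\Gm$, where $\chi$
 is a continuous character. Then $E^\vee_tX\cong E_{t-n^2}[\chi]$.
\end{proposition}
\begin{proof}
 The right ideal of $\Lm$ generated by the elements $\gm-\chi(\gm)^{-1}$
 is finitely generated and thus closed, so the quotient by it is
 $\Zp(\chi^{-1})$. Hence $e$ gives a map
 $\Zp(\chi^{-1})\ot_\Lm A_*\to[E,X]_*$, which is an isomorphism by~($*$).
 Choose a resolution $P_\bullet$ of $\Zp(\chi^{-1})$ by finitely
 generated free right $\Lm$-modules. By~($*$) again,
 $P_\bullet\ot_\Lm A_*$ is a free resolution of $[E,X]_*$.

 Write $P_i\ot_\Lm A_*=[E,Y_i]_*$, with $Y_i$ a finite wedge of copies of
 $E$. Maps $Y_i\to Z$ are the same as $A_*$-linear maps
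 $[E,Y_i]_*\to[E,Z]_*$. Starting with $X_0=X$, we can therefore construct
 cofibre sequences
 \[ X_{i+1}\to Y_i\to X_i\xrightarrow{\ \delta\ }\Sg X_{i+1} \]
 which $[E,-]_*$ carries to the short exact sequences that make up the
 resolution. In particular, each $\delta$ is zero on $[E,-]_*$. Consider
 the spectra $Z$ for which there is an $r$ such that all $r$-fold
 composites of the maps $\delta$ are zero on $[Z,-]_*$. They form a thick
 subcategory, since the numbers $r$ add in a cofibre sequence. It contains
 $E$, and hence every $X_i$. Taking $Z=X_i$, we find that
 $X_i\to\Sg^rX_{i+r}$ is null for large $r$.

 Applying $E^*$ thus gives a strongly convergent spectral sequence of left
 $A_*$-modules $E^tY_i\Longrightarrow E^{t+i}X$. Its first page is the
 complex
 \[ E^*Y_\bullet=\Hom_\Lm(P_\bullet,A_*)
    =A_*\ot_\Lm\Hom_\Lm(P_\bullet,\Lm). \]
 By~($*$) and Lemma~\ref{lem-lazard}, the second page consists of
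 $A_*\ot_\Lm\Zp(\chi^{-1})$ on the line $i=n^2$. So $E^*X$ is freely
 generated over $E_*$ by a class $y\in E^{n^2}X$ with
 $\gm y=\chi(\gm)^{-1}y$.

 It remains to pass to homology. Let $K=E/\mxi$ be periodic Morava
 $K$-theory. As $E^*X$ is free, we have $K^*X=E^*X/\mxi$, so $K_*X$ has
 rank one over $K_*$. Whenever $K_*X$ lies in degrees of a single parity,
 $E^\vee_*X$ is the completion of a free module and reduces to $K_*X$
 modulo $\mxi$~\cite[Proposition~8.4]{host}. So $E^\vee_*X$ is free of
 rank one, and its Kronecker pairing with $E^*X$ is perfect, being perfect
 modulo $\mxi$. The pairing is equivariant, so the generator
 $z\in E^\vee_{n^2}X$ with $\langle y,z\rangle=1$ satisfies
 $\gm z=\chi(\gm)z$.
\end{proof}

To apply this to $\hI$ we need to know $E_*MS$. Recall the chromatic
cofibre sequences $N_k\to L_kN_k\to N_{k+1}$, where $N_0$ is the $p$-local
sphere \cite[Sections~5 and~6]{ra:lrc},~\cite[Chapters~7 and~8]{ra:nps}.
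They satisfy $MS=\Sg^{-n}L_nN_n$, and for $k<n$ they induce short exact
sequences
\[ 0\to E_*N_k\to u_k^{-1}E_*N_k\to E_*N_{k+1}\to0, \]
on which $\Gm$ acts by naturality. The middle terms have no local
cohomology at $\mxi$, and $E_*N_n$ is $\mxi$-torsion. The connecting maps
therefore give an equivariant isomorphism
\begin{equation}\label{eq-MS}
 E_tMS=E_{t+n}N_n\cong H^n_\mxi(E_{t+n}).
\end{equation}

Let $\Om$ be the module of continuous $(n-1)$-forms of $R$ over $W$, which
is free on $\ep=du_1\wedge\dots\wedge du_{n-1}$. We use the classical
symbols for elements of top local cohomology~\cite[Section~7]{li}. A form
$\eta\in\Om$ and a system of parameters $f=(f_0,\dots,f_{n-1})$ of $R$
determine a class $[\eta\mid f]\in H^n_\mxi(\Om)$. It is $R$-linear in
$\eta$, is killed by each $f_i$, and is natural for automorphisms of $R$.
The \emph{transformation law} says that
$[\eta\mid f]=[\det(T)\eta\mid Tf]$ for any matrix $T$ over $R$ such that
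$Tf$ is again a system of parameters. Explicitly,
\[ H^n_\mxi(\Om)=\bigoplus_{\alpha_1,\dots,\alpha_{n-1}\geq1}
   (W[1/p]/W)\,u_1^{-\alpha_1}\cdots u_{n-1}^{-\alpha_{n-1}}\ep, \]
with $[\eta\mid p^k,u_1^{\alpha_1},\dots,u_{n-1}^{\alpha_{n-1}}]$
represented by the evident fraction. Define the residue
$\rho\colon H^n_\mxi(\Om)\to\QZp$ by taking the coefficient of
$u_1^{-1}\cdots u_{n-1}^{-1}\ep$ and applying the trace
$\tr\colon W\to\Zp$. Invariance of residues is a familiar principle, and
\cite{st} deduces the case we need from~\cite{hu}. It can be checked
directly by testing at the $W$-points of $R$.

\begin{lemma}\label{lem-res}
 The $R$-module $\Hom(H^n_\mxi(\Om),\QZp)$ is freely generated by $\rho$,
 and $\rho\circ\gm=\rho$ for all $\gm\in\Gm$.
\end{lemma}
\begin{proof}
 The first claim follows on comparing monomials, because the trace form on
 $W$ is perfect. For $c\in(pW)^{n-1}$, $a\in W$ and $k\geq1$, put
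 \[ \xi_c(a,k)=[a\ep\mid p^k,u_1-c_1,\dots,u_{n-1}-c_{n-1}]. \]
 We have $u_i^k\equiv(u_i-c_i)(u_i^{k-1}+c_iu_i^{k-2}+\dots+c_i^{k-1})$
 modulo $p^k$, so the transformation law gives
 $\rho(\xi_c(a,k))=\tr(a)/p^k$. As $u_i-c_i$ kills $\xi_c(a,k)$, it
 follows that
 \begin{equation}\label{eq-point}
  \rho(b\,\xi_c(a,k))=\tr(b(c)a)/p^k\qquad(b\in R).
 \end{equation}

 Now fix $\gm$, and put $f_i=\gm(u_i-c_i)$ for $0<i<n$. The quotient of
 $R$ by the $f_i$ is $W$, so they generate the same ideal as the elements
 $u_i-c'_i$ for some $c'\in(pW)^{n-1}$. Write
 $f_i=\sum_jT_{ij}(u_j-c'_j)$. Modulo this ideal we have
 $\gm(\ep)=df_1\wedge\dots\wedge df_{n-1}\equiv\det(T)\ep$. By the
 transformation law, $\gm\xi_c(a,k)=\xi_{c'}(\gm(a),k)$, which has the
 same residue as $\xi_c(a,k)$. Write $\rho\circ\gm-\rho=\rho(b\,\cdot\,)$
 with $b\in R$. Then~\eqref{eq-point} shows that the power series $b$
 vanishes on all of $(pW)^{n-1}$, so $b=0$.
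\end{proof}

We are left with the action of $\Gm$ on $\Om$. Put
$\partial_j=\partial/\partial u_j$. For a row vector $z$ of length $n$,
let the \emph{Wronskian} $\Wr(z)$ be the determinant of the matrix with
rows $z,\partial_1z,\dots,\partial_{n-1}z$. The next lemma does the work
that is done by the crystalline theory in~\cite{grho}.

\begin{lemma}\label{lem-unit}
 For every $k\geq0$, the element $p^{k+n-1}\Wr(m_k,\dots,m_{k+n-1})$ is a
 unit of $R$.
\end{lemma}
\begin{proof}
 Put $N=k+n$. We use row vectors indexed by $0,\dots,N-1$, with standard
 basis $\be_i$, and we put $\bm=(m_0,\dots,m_{N-1})$. Let $V$ be the upper
 triangular $N\times N$ matrix with diagonal $(1,-p,\dots,-p)$, with
 $V_{i,i+j}=u_j^{p^i}$ for $1\leq j\leq n$, and with zeros elsewhere. The
 recursion~\eqref{eq-rec} says that $\bm V=\be_0$. Differentiating, we get
 \[ (\partial_j\bm)V=-\bm\,\partial_jV
   =-\be_j-\sum_{0<i<N-j}p^im_i\,u_j^{p^i-1}\,\be_{i+j}
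   \qquad(0<j<n). \]
 As $p^im_i\in R$, this vector has entries in $R$ and is congruent to
 $-\be_j$ modulo $\mxi$.

 Let $Y$ be the $N\times N$ matrix with rows
 \[ \bm,\ \partial_1\bm,\ \dots,\ \partial_{n-1}\bm,\
    \be_0,\ \dots,\ \be_{k-1}, \]
 so that $\det Y=\pm\Wr(m_k,\dots,m_{k+n-1})$. Then $YV$ has entries in
 $R$. Since $u_n=1$, its rows modulo $\mxi$ are
 \[ \be_0,\ -\be_1,\ \dots,\ -\be_{n-1},\
    \be_0+\be_n,\ \be_{n+1},\ \dots,\ \be_{N-1}, \]
 where only the first $n$ occur if $k=0$. Thus
 $\det(YV)=(-p)^{N-1}\det Y$ is a unit.
\end{proof}

The limits $w_i$ in the following proof are the period coordinates
of~\cite{grho} and~\cite{deho}, and formula~\eqref{eq-period} for the
action on them is known from those papers. The plan of finding the
determinant in the Jacobian of the periods is also due to Gross and
Hopkins. We derive what we need from~\eqref{eq-rec}.

\begin{theorem}[Gross-Hopkins]\label{thm-canonical}
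 There is a $\Gm$-equivariant isomorphism of $R$-modules
 $E_{2n}[\det]\cong\Om$.
\end{theorem}
\begin{proof}
 Let $v$ be the $\mxi$-adic order on $R$. It is a valuation with
 $v(p)=v(u_j)=1$ for $0<j<n$. Extend it to $R[1/p]$, and let $B$ be the
 completion. Elements of $\Gm$ preserve $v$, and the $\partial_j$ lower it
 by at most one, so all these operators extend continuously to $B$.

 Induction using~\eqref{eq-rec} gives $v(m_k)\geq-k/n$. The same equation
 then gives $v(pm_k-m_{k-n})\geq p^{k-n}-k/n$ for $k\geq n$. Hence for
 every $i\in\Z$ the limit
 \[ w_i=\lim_{r\to\infty}p^rm_{i+rn} \]
 exists in $B$, and $w_{i-n}=pw_i$. Put $\bw=(w_0,\dots,w_{n-1})$ and
 \[ J=p^{n-1}\Wr(\bw)
     =\lim_{r\to\infty}p^{rn+n-1}\Wr(m_{rn},\dots,m_{rn+n-1}). \]
 The group $R^\times$ is compact and so is closed in $B$. By
 Lemma~\ref{lem-unit} it follows that $J\in R^\times$, so $J\ep$ generates
 $\Om$. We will show that $u^n\mapsto J\ep$ is the required isomorphism.
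 Both elements are fixed by $\phi$, so it suffices to consider
 $g\in D^\times$.

 As $f_g$ is an isomorphism of $p$-typical laws with target $F$, it has
 the form $f_g(x)=\sum^F_{j\geq0}t_jx^{p^j}$ with $t_j\in R$
 \cite[A2.1.26]{ra:ccs}. Let $\tau_j\in W$ be the Teichm\"uller element
 congruent to $t_j$ modulo $\mxi$, so that $g=\sum_j\tau_js^j$. Comparing
 coefficients in $\log_F(f_g(x))=t_0\log_{g_*F}(x)$, we obtain
 \[ t_0\,g(m_k)=\sum_{j=0}^kt_j^{p^{k-j}}m_{k-j}. \]
 Put $k=i+rn$, multiply by $p^r$, and let $r$ tend to infinity. The
 $j$'th term has valuation at least $(j-i)/n$, whatever $r$ is, so we may
 take the limit term by term. We have
 $t_j^{p^l}\equiv\tau_j^{p^l}=\phi^l(\tau_j)$ modulo $\mxi^{l+1}$, so the
 result is
 \begin{equation}\label{eq-period}
  t_0\,g(w_i)=\sum_{j\geq0}\phi^{i-j}(\tau_j)\,w_{i-j}.
 \end{equation}
 In $\Q\ot D$ we have the parallel identities
 \[ g\,s^{-i}=\sum_{j\geq0}s^{-(i-j)}\phi^{i-j}(\tau_j),
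    \qquad s^{-(i-n)}=p\,s^{-i}. \]
 So~\eqref{eq-period} says that $g(\bw)=t_0^{-1}\bw G$, where $G$ is the
 matrix of left multiplication by $g$ in the basis
 $1,s^{-1},\dots,s^{1-n}$. The entries of $G$ lie in $W[1/p]$, and
 $\det G=\det(g)$.

 Row operations show that $\Wr(bz)=b^n\Wr(z)$ for $b\in B$. Also
 $\Wr(zG)=\det(G)\Wr(z)$ because $G$ is constant, and
 $g(\Wr(z)\ep)=\Wr(g(z))\ep$ by the chain rule. Therefore
 \[ g(J\ep)=\det(g)\,t_0^{-n}J\ep. \]
 By~\eqref{eq-u} we have $g(u^n)=t_0^{-n}u^n$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 Put $X=\Sg^n\hI$. The definition of $\hI$ and~\eqref{eq-MS} give
 \[ [E,X]_t=\Hom(E_{n-t}MS,\Q/\Z)=\Hom(H^n_\mxi(E_{2n-t}),\QZp), \]
 compatibly with precomposition by elements of $E_*$ and of $\Gm$. Let
 $e\colon E\to X$ correspond to the composite of $\rho$ with the
 isomorphism $H^n_\mxi(E_{2n})\to H^n_\mxi(\Om)$ provided by
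 Theorem~\ref{thm-canonical}. By Lemma~\ref{lem-res}, the map $e$ freely
 generates $[E,X]_*$ over $E_*$, and $e\circ\gm=\det(\gm)^{-1}e$.

 In particular, the adjoint of $E\wedge E\to E\xrightarrow{e}X$ is an
 equivalence from $E$ to the function spectrum $F(E,X)$. The sphere $\hS$
 lies in the thick subcategory generated by $E$; this is the form of the
 Hopkins-Ravenel theorem given in~\cite[Theorem~8.9]{host}. Applying
 $F(-,X)$, we see that $X=F(\hS,X)$ lies in the thick subcategory
 generated by $F(E,X)\simeq E$. Proposition~\ref{prop-top} now gives
 \[ E^\vee_t\hI=E^\vee_{t+n}X\cong E_{t+n-n^2}[\det].\qedhere \]
\end{proof}

\begin{remark}
 We close with some comments on the formulation. The isomorphism is
 natural in the same sense as in~\cite{st}: the maps $\rho$ and
 $u^n\mapsto J\ep$ are explicit, and the edge map in
 Proposition~\ref{prop-top} does not depend on the resolution, so the only
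 choice is that of a generator of the Ext group in
 Lemma~\ref{lem-lazard}. The invertibility of $\hI$ in $\CK$ was not used.
 It follows from Theorem~\ref{thm-main} by the criterion of~\cite{hms},
 which says that $X\in\CK$ is invertible exactly when $E^\vee_*X$ is free
 of rank one.

 Our conventions agree with those of~\cite{hogr,deho}, in which a central
 element $a\in\Zp^\times$ acts on $E_{-2}$ as $a$. For $n=1$ the theorem
 then reads $E^\vee_t\hI\cong E_{t-2}$, in agreement with the equivalence
 $\hI\simeq\Sg^2\hS$ at odd primes. One could also extend the reduced norm
 to $\Gm$ by a nontrivial character of $C$. This does not change the
 isomorphism class of $E_*[\det]$, because $H^1(C;W^\times)=0$.
\end{remark}

\end{document}
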